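\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global regularity for hyperbolic liquid crystals]
{A short proof of small data global regularity for the 3-D Ericksen--Leslie
hyperbolic model without kinematic transport}
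\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global regularity, hyperbolic liquid crystal, local energy decay}

\begin{abstract}
Huang, Jiang, Luo and Zhao used space-time resonances to show that small
perturbations of a constant state are globally regular for the
three-dimensional hyperbolic Ericksen--Leslie system without kinematic
transport. We give a short proof of their theorem, for the same data and the
same Leslie coefficients. It combines the energy inequality for the fluid, one
Morawetz multiplier for the orientation field, and the Sobolev inequality on
spherical shells. No rate of decay in time is used. All the energies turn out
to be bounded uniformly in time, which removes the growth factor from the
original statement.
\end{abstract}

\maketitle

\section{Introduction}

In the continuum theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic
liquid crystal is described by a velocity $u(t,x)\in\R^3$ and an orientation
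field $d(t,x)\in\bS^2$. When the inertia of the molecules is kept, $d$ obeys a
wave map equation along the flow. The general system, for which we refer to
\cite{JL}, contains six Leslie coefficients $\nu_1,\dots,\nu_6$. If
$\nu_2=\nu_3=0$ and $\nu_5=\nu_6$, the kinematic transport disappears, and with
it all damping of $d$. What remains is
\begin{equation}\label{EL}
\left\{
\begin{aligned}
\p_tu+u\cdot\nab u+\nab p&=\tfrac{\nu_4}{2}\Delta u-\dv(\nab d\odot\nab d)+\dv\sigma,\\
\dv u&=0,\\
D^2d-\Delta d&=(|\nab d|^2-|Dd|^2)\,d,\qquad |d|=1,
\end{aligned}
\right.
\end{equation}
for $t\ge0$ and $x\in\R^3$. Here $D=\p_t+u\cdot\nab$,
$(\nab d\odot\nab d)_{ij}=\p_id\cdot\p_jd$, and
\[
\sigma=\nu_1(d\cdot Ad)\,d\otimes d+\nu_5(d\otimes Ad+Ad\otimes d),\qquad
A=\tfrac12(\nab u+\nab^\top u).
\]
Our purpose is to give an elementary proof of the global regularity theorem of
Huang, Jiang, Luo and Zhao \cite{HJLZ} for this system.

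\subsection{Historical remarks}
Without inertia the equation for $d$ is parabolic, and there is a large
literature; see for instance \cite{LL,WZZ}. For the hyperbolic system, Jiang
and Luo \cite{JL} proved local well-posedness under sign conditions on the
coefficients, and small data global existence in the presence of damping.

The first undamped result is due to Cai and Wang \cite{CW}, for
$\nu_1=\nu_5=0$. They use vector fields, Klainerman--Sideris weighted estimates
and pointwise decay of the velocity. Their top-order energy may grow slowly,
and they remark that a ghost weight could prevent this. The system \eqref{EL}
was treated in \cite{HJLZ}. That proof diagonalizes the viscous operator,
establishes a hierarchy of decay rates for $u$ and $d$, and controls the
profile of $d$ by the method of space-time resonances. Later work includes a
compressible model \cite{HJLZ2} and the two-dimensional problem \cite{HJZ,Wa}.

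Our tools come from the theory of nonlinear wave equations. Keel, Smith and
Sogge \cite{KSS} showed that decay in time can be replaced by a weighted
space-time $L^2$ estimate, combined with the $|x|^{-1}$ decay that rotations
provide through Klainerman's Sobolev inequality \cite{Kl}. For perturbed wave
operators such estimates follow from multipliers of Morawetz type \cite{Mo}, as
in Rodnianski's appendix to \cite{St} and in Metcalfe and Sogge \cite{MS}. We
also use the radial inequalities of Strauss \cite{Str}, a version of which, due
to Sideris \cite{Si}, already appears in \cite{CW,HJLZ}. Taking $Dd$ as an
unknown follows \cite{JL}. The contribution of this paper is the observation
that these tools and the viscous dissipation are enough to control \eqref{EL}.

\subsection{The main theorem}
We keep the notation of \cite{HJLZ}. Let $S=t\p_t+x\cdot\nab$ and
$\Om=x\wedge\nab$. Put $\tilde\Om_iu=\Om_iu-e_i\wedge u$ and
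$\tilde\Om_id=\Om_id$, where $e_1,e_2,e_3$ is the standard basis. For a
multi-index $a$, let $Z^a$ be the corresponding product of $|a|$ operators from
\[
S,\ \p_t,\ \p_1,\ \p_2,\ \p_3,\ \tilde\Om_1,\ \tilde\Om_2,\ \tilde\Om_3,
\]
and write $u^{(a)}=Z^au$, $d^{(a)}=Z^ad$ and $N(a)=60-6|a|$. On initial data,
$S$ acts as $x\cdot\nab$.

\begin{theorem}\label{thm}
Suppose that
\begin{equation}\label{coef}
\nu_4>0,\qquad \nu_1>-2(\nu_4+\nu_5),\qquad \nu_5>-\nu_4,
\end{equation}
and let $\ep_0>0$ be sufficiently small in terms of $\nu_1,\nu_4,\nu_5$. Let
the data satisfy $\dv u_0=0$, $|d_0|=1$, $d_0\cdot d_1=0$ and
\begin{equation}\label{data}
\|u_0^{(a)}\|_{H^{N(a)}}+\|\nab d_0^{(a)}\|_{H^{N(a)}}+\|d_1^{(a)}\|_{H^{N(a)}}\le\ep_0
\end{equation}
for all $|a|\le6$ such that $Z^a$ does not contain $\p_t$. Then \eqref{EL} has
a global classical solution with $(u,d,\p_td)(0)=(u_0,d_0,d_1)$, and for all
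$|a|\le6$,
\begin{equation}\label{bounds}
\sup_{t\ge0}\big(\|u^{(a)}(t)\|_{H^{N(a)}}+\|\nab_{t,x}d^{(a)}(t)\|_{H^{N(a)}}\big)
+\|\nab u^{(a)}\|_{L^2([0,\infty);H^{N(a)})}\lesssim\ep_0 .
\end{equation}
On each interval $[0,T]$ it is the only solution with
$u,\nab_{t,x}d\in L^\infty([0,T];H^3)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HJLZ}, where the bound for
$\nab_{t,x}d^{(a)}$, $|a|\ge1$, carries a factor $(1+t)^{\bar\delta}$. The
scaling field plays no active role below. If it is deleted from both
\eqref{data} and \eqref{bounds}, the proof is unchanged.
\end{remark}

Since $\nab d_0\in L^2$, there is a constant $d_*\in\bS^2$ with
$d_0-d_*\in L^6$. In \cite{HJLZ} it is $e_1$, but its value will not matter.
Let $\Pi$ be the orthogonal projection onto $d_*^\perp\cong\R^2$. We use the
unknowns
\[
\phi=\Pi d,\qquad \psi=D\phi,\qquad U=(\psi,\nab\phi),
\]
so that $d=d(\phi)=\phi+\sqrt{1-|\phi|^2}\,d_*$. Write
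$\Sigma(d)\nab u=\nu_4A+\sigma$ and $\Sigma_*=\Sigma(d_*)$, and let $\bP$ be
the Leray projection. As checked in Appendix \ref{A1}, the system becomes
\begin{equation}\label{sys}
\p_tu=\bP\dv(\Sigma_*\nab u+G),\qquad D\phi=\psi,\qquad D\psi=\Delta\phi+F,
\end{equation}
with data $u_0$, $\phi_0=\Pi d_0$, $\psi_0=\Pi(d_1+u_0\cdot\nab d_0)$, where
\begin{equation}\label{GF}
G=(\Sigma(d)-\Sigma_*)\nab u-u\otimes u-\nab d\odot\nab d,\qquad
F=\big(|\nab d|^2-|d'(\phi)\psi|^2\big)\phi .
\end{equation}

\subsection{Main ideas}
The delicate terms are commutators such as $Zu\cdot\nab\psi$, in which the
velocity carries no gradient. For $L^2$ data one expects only
$\|u(t)\|_{L^\infty}\lesssim t^{-3/4}$, which is not integrable. We use
space-time integrability instead of pointwise decay.

Let $[f]_j$ be the $L^2$ norm of $f$ and its vector field derivatives on the
shell $j-1\le|x|<j$. Three facts drive the proof.
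\begin{enumerate}
\item Rotations give $[fg]_j\lesssim j^{-1}[f]_j[g]_j$.
\item The energy inequality for the fluid gives $[u]_j\in L^4_t\ell^\infty_j$.
\item A Morawetz multiplier gives $j^{-2/3}[U]_j\in L^2_t\ell^2_j$. By
interpolation with the energy, $j^{-1/3}[U]_j\in L^4_t\ell^2_j$.
\end{enumerate}
The contribution of the delicate terms to the energy and Morawetz identities is
therefore at most
\[
\int_0^\infty\sum_j\,[u]_j\cdot j^{-2/3}[U]_j\cdot j^{-1/3}[U]_j\,dt,
\]
and this is finite because $\frac14+\frac12+\frac14=1$. All the other terms are
handled by the same three facts. The estimates close at a single level of
regularity, so the solution can be built by iteration on $[0,\infty)$ and no
local theory for \eqref{EL} is needed. Besides the Sobolev and Hardy
inequalities, we quote only the solvability of linear symmetric hyperbolic
systems.

\subsection{Notations}
Implicit constants depend only on $\nu_1,\nu_4,\nu_5$. We write $r=|x|$,
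$\rho=1+r$ and $\|\cdot\|_2=\|\cdot\|_{L^2(\R^3)}$. The space
$\dot H^1=\{f\in L^6:\nab f\in L^2\}$ is the completion of $C_c^\infty(\R^3)$
under $\|\nab f\|_2$. Time norms are taken over $[0,\infty)$ unless stated
otherwise.

A \emph{word} $W$ is a possibly empty product of letters, acting componentwise.
The letters are the \emph{derivatives} $\p_1,\p_2,\p_3$, each of order $1$, and
the \emph{fields} $S,\Om_1,\Om_2,\Om_3$, each of order $6$. The order of a word
is the sum of the orders of its letters. A word is \emph{admissible} if it has
at most six fields and order at most $60$. A \emph{subword} is obtained by
deleting letters. A \emph{combination} is a linear combination with constant
matrix coefficients.

The commutator of two letters is a combination of letters, and it is a
combination of derivatives if one of the two is a derivative. Hence reordering
a word, or adding constant matrices to its fields, changes it by a combination
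of words with fewer fields and lower order. Likewise $\nab W-W\nab$ is a
combination of operators $W'\nab$, with $W'$ a proper subword of $W$. These
changes are triangular, so they lead to equivalent norms after summation over
admissible words. We use this without further comment.

For $j\ge1$ let $\cA_j=\{j-1\le r<j\}$. At a fixed time, set
\[
[f]_j^2=\sum_{W\text{ admissible}}\|Wf\|_{L^2(\cA_j)}^2,\qquad
\|f\|_{\cH_s}^2=\sum_{j\ge1}j^{2s}[f]_j^2,\qquad \cH=\cH_0 .
\]
The solution will be measured in the norms
\[
\|u\|_X=\|u\|_{L^\infty\cH}+\|\nab u\|_{L^2\cH},\qquad
\|U\|_Y=\|U\|_{L^\infty\cH}+\|U\|_{L^2\cH_{-2/3}} .
\]
Since $\|U\|_{\cH_{-1/3}}^2\le\|U\|_{\cH}\|U\|_{\cH_{-2/3}}$, we have
\begin{equation}\label{L4}
\|U\|_{L^4\cH_{-2/3}}\le\|U\|_{L^4\cH_{-1/3}}\le\|U\|_Y .
\end{equation}

\subsection{Outline}
Section \ref{S2} collects three elementary inequalities and states the main
proposition. Section \ref{S3} proves the Morawetz estimate, and Section
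\ref{S4} proves the main proposition. Theorem \ref{thm} is deduced in Section
\ref{S5}. The appendix derives \eqref{sys} and justifies the commutation with
vector fields.

\section{Preliminaries and the main proposition}\label{S2}

\subsection{Some analysis tools}

\begin{lemma}[Products]\label{prod}
Let $W',W''$ be admissible words with at most six fields in total and total
order at most $61$. Then
\begin{equation}\label{prod1}
\big\||W'f|\,|W''g|\big\|_{L^2(\cA_j)}\lesssim j^{-1}[f]_j[g]_j .
\end{equation}
In particular $[fg]_j\lesssim j^{-1}[f]_j[g]_j$. If $b$ is a fixed function,
analytic near $0$, and $j^{-1}[\phi]_j$ is sufficiently small, then
\begin{equation}\label{comp}
[b(\phi)]_j\lesssim j,\qquad [b(\phi)f]_j\lesssim[f]_j .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\|f\|_{L^\infty(\cA_j)}\lesssim
j^{-1}\sum_{|\alpha|,|\beta|\le2}\|\p^\alpha\Om^\beta f\|_{L^2(\cA_j)} .
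\]
For $j=1$ this is the Sobolev inequality on the unit ball. For $j\ge2$ it
follows from $H^2(\bS^2)\subset L^\infty$, $H^1(j-1,j)\subset L^\infty$ and
$dx=r^2\,dr\,d\omega$.

One of $W',W''$ has at most four fields and order at most $31$. Indeed, if one
of them has five or more fields, take the other, and otherwise take the one of
lower order. This word stays admissible when multiplied by $\p^\alpha\Om^\beta$.
Estimating the corresponding factor in $L^\infty$ gives \eqref{prod1}.

By the Leibniz rule, $j^{-1}[\,\cdot\,]_j$ is submultiplicative up to a
constant independent of $j$. As $[1]_j\lesssim j$, we obtain \eqref{comp} by
summing the power series of $b$.
\end{proof}

\begin{lemma}[Radial inequalities]\label{trace}
If $Wf\in\dot H^1$ for every admissible $W$, then
\[
[f]_j\lesssim j^{1/2}\|\nab f\|_{\cH},\qquad
[f]_j\lesssim\|f\|_{\cH}^{1/2}\|\nab f\|_{\cH}^{1/2}.
\]
\end{lemma}

\begin{proof}
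For $g\in C_c^\infty$, integrate $\p_rg$, respectively $\p_r|g|^2$, from $r$ to
$\infty$ and apply the Cauchy--Schwarz inequality. This gives
\[
r\int_{\bS^2}|g(r\omega)|^2d\omega\le\|\nab g\|_2^2,\qquad
r^2\int_{\bS^2}|g(r\omega)|^2d\omega\le2\|g\|_2\|\nab g\|_2 .
\]
Multiply the first inequality by $r$ and integrate both over $j-1\le r<j$. By
density we may then take $g=Wf$ and sum over $W$.
\end{proof}

The next lemma is the only place where \eqref{coef} is used.

\begin{lemma}[Coercivity]\label{coer}
There is $c>0$ such that $\int\Sigma_*\nab y:\nab y\,dx\ge c\|\nab y\|_2^2$ for
all divergence-free $y\in H^1$.
\end{lemma}

\begin{proof}
The integrand is $\nu_4|A|^2+2\nu_5|Ad_*|^2+\nu_1|d_*\cdot Ad_*|^2$, where $A$
is the symmetric part of $\nab y$. Write $\xi=|\xi|\omega$ and
$\hat y(\xi)=|\hat y(\xi)|\zeta$, so that $\omega,\zeta$ are orthonormal in
$\mathbb C^3$. Put $\alpha=|d_*\cdot\omega|^2$, $\beta=|d_*\cdot\zeta|^2$ and
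$s=\alpha+\beta$. Then $0\le s\le1$ and $0\le\alpha\beta\le s/4$. Since
$\hat A=\frac i2|\xi||\hat y|(\omega\otimes\zeta+\zeta\otimes\omega)$, the
Fourier form of the integrand is $|\xi|^2|\hat y|^2$ times
\[
\frac{\nu_4}2+\frac{\nu_5}2s+\nu_1\alpha\beta\ \ge\
(1-s)\frac{\nu_4}2+s\Big(\frac{\nu_4+\nu_5}2+\frac{\min(\nu_1,0)}4\Big).
\]
By \eqref{coef}, this is a convex combination of two positive constants.
\end{proof}

\subsection{The main proposition}
Two linear problems underlie \eqref{sys}. The first is
\begin{equation}\label{stokes}
\p_ty=\bP\dv(\Sigma_*\nab y+G).
\end{equation}
Take divergence-free data in $L^2$ and $G\in L^2L^2$. By Lemma \ref{coer} and
the Fourier transform, \eqref{stokes} has a unique \emph{finite energy}
solution, meaning that $y\in C([0,\infty);L^2)$ and $\nab y\in L^2L^2$. It
satisfies
\begin{equation}\label{enS}
\tfrac d{dt}\|y\|_2^2+c\|\nab y\|_2^2\le c^{-1}\|G\|_2^2 .
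\end{equation}

The second is
\begin{equation}\label{wave}
Dv=w+f,\qquad Dw=\Delta v+g,\qquad D=\p_t+u\cdot\nab,
\end{equation}
where $u\in C([0,\infty);L^2)$ is a given divergence-free field with
$u\in L^\infty H^{60}$ and $\nab u\in L^2H^{60}$. It is a linear symmetric
hyperbolic system for $(v-v(0),\nab v,w)$, and the classical theory
(\cite{Ka}, \cite[Chapter 4]{BCD}) gives the following. Let $0\le s\le60$ be an
integer, and let
\[
v(0)\in\dot H^1,\qquad (\nab v,w)(0)\in H^s,\qquad
(f,g)\in L^1_\loc([0,\infty);H^{s+1}\times H^s).
\]
Then there is a unique solution with $(v-v(0),\nab v,w)\in C([0,\infty);H^s)$,
and it depends continuously on the data and sources. We call it a solution of
\emph{class $s$}.

Let $\cB$ be the set of triples $z=(u,\phi,\psi)$ such that
$u\in C([0,\infty);L^2)$ is divergence free, $W\phi\in L^\infty\dot H^1$ for
all admissible $W$, and
\[
\|z\|:=\|u\|_X+\|U\|_Y<\infty .
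\]
For small $z\in\cB$, define $\cT z=\bar z=(\bar u,\bar\phi,\bar\psi)$ by
\begin{equation}\label{iter}
\p_t\bar u=\bP\dv(\Sigma_*\nab\bar u+G),\qquad
D\bar\phi=\bar\psi,\qquad D\bar\psi=\Delta\bar\phi+F,\qquad
\bar z(0)=(u_0,\phi_0,\psi_0),
\end{equation}
where $D$, $G$ and $F$ are formed from $z$. Put
$\bar U=(\bar\psi,\nab\bar\phi)$. By \eqref{data} and Lemma \ref{prod},
\begin{equation}\label{data2}
\|u_0\|_\cH+\|(\psi_0,\nab\phi_0)\|_\cH\lesssim\ep_0 .
\end{equation}
Moreover $W\phi_0\in\dot H^1$ for all admissible $W$; see Appendix \ref{A1}.

\begin{proposition}\label{main}
There are constants $\ep_1,C_0>0$ such that, if $z\in\cB$ and $\|z\|\le\ep_1$,
then $\cT z\in\cB$ and
\[
\|\cT z\|\le C_0(\ep_0+\|z\|^2).
\]
\end{proposition}

We need the equations obtained by applying a word to \eqref{iter}. They come
from the Leibniz rule, and Appendix \ref{A2} checks that the differentiated
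functions lie in the energy class. Let $\tilde W$ be $W$ with each $\Om_i$
replaced by $\tilde\Om_i$, and let $W^+$ be $W$ with each $S$ replaced by $S+1$.

\begin{lemma}\label{comm}
Let $z\in\cB$, and suppose that the sources in \eqref{iter} satisfy
$G\in L^2\cH$ and $F\in L^1_\loc\cH$. Let $W$ be admissible, with its
derivatives to the left of its fields.

{\rm(i)} The function $\tilde W\bar u$ is a finite energy solution of
\eqref{stokes} with data $\tilde Wu_0$. Its source is a combination of terms
$W'G$ and $W''\nab\bar u$, where $W',W''$ are subwords of $W$ and $W''$ is
proper.

{\rm(ii)} The pair $(v,w)=(W\bar\phi,W^+\bar\psi)$ is a solution of
\eqref{wave} of class $0$ with data $(W\phi_0,W^+\psi_0)$. The source $f$ is a
combination of terms $W'u\otimes W''\nab\bar\phi$, and $g$ is a combination of
terms $W'F$ and $W'u\otimes W''\nab\bar\psi$. Here $W',W''$ are disjoint
subwords of $W$, and $W''$ is proper.
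\end{lemma}

\section{Local energy decay of the orientation field}\label{S3}

\begin{lemma}\label{mor}
Let $(v,w)$ be a solution of \eqref{wave} of class $0$, and put
\[
R=|f|+|\nab f|+|g|+(|u|+|\nab u|)(|w|+|\nab v|).
\]
On every interval $[0,T]$, with an absolute constant,
\[
\|(w,\nab v)\|_{L^\infty L^2}+\|\rho^{-2/3}(w,\nab v)\|_{L^2L^2}
\lesssim\|(w,\nab v)(0)\|_2+\|\rho^{1/3}R\|_{L^{4/3}L^2}.
\]
\end{lemma}

\begin{proof}
Let $V=(w,\nab v,v/\rho)$. Hardy's inequality gives
$\|V\|_2\lesssim\|(w,\nab v)\|_2$. We shall prove
\begin{equation}\label{B}
B^2:=\|V\|_{L^\infty L^2}^2+\|\rho^{-2/3}V\|_{L^2L^2}^2
\lesssim\|V(0)\|_2^2+\int_0^T\!\!\int|V|R\,dx\,dt .
\end{equation}
This suffices. Indeed, $B$ is finite, and $\|\rho^{-1/3}V\|_{L^4L^2}\le B$ as
in \eqref{L4}, so the last integral is at most
$B\|\rho^{1/3}R\|_{L^{4/3}L^2}$. By approximating the data and sources, we may
assume in proving \eqref{B} that the solution is of class $3$. We may also work
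with one component at a time.

\emph{Step 1: The energy.} Since $\dv u=0$,
\begin{equation}\label{enW}
\frac12\frac d{dt}\int(w^2+|\nab v|^2)\,dx
=\int\big(wg+\nab v\cdot\nab f-\p_iv\,\p_iu_k\,\p_kv\big)dx
\lesssim\int|V|R\,dx .
\end{equation}
This proves \eqref{B} for the first term of $B^2$.

\emph{Step 2: The multiplier.} Let
\[
\chi(r)=1-\rho^{-1/3},\qquad q=\chi/r,\qquad
M=\chi\,(\p_r+r^{-1})=q\,x\cdot\nab+q .
\]
Write $\nab^{\mathrm{ang}}$ for the angular part of the gradient. We have
$Mv=q\,\p_r(rv)$, $\Delta v=r^{-1}(\p_r^2+r^{-2}\Delta_{\bS^2})(rv)$ and
$(\p_r(rv))^2=r^2(\p_rv)^2+\p_r(rv^2)$. Integration by parts in polar
coordinates therefore gives, for $v,w\in C_c^\infty$,
\[
-\int(wMw+\Delta v\,Mv)\,dx
=\int\Big\{\frac{\chi'}2\big(w^2+(\p_rv)^2\big)
+\Big(\frac\chi r-\frac{\chi'}2\Big)|\nab^{\mathrm{ang}}v|^2
-\frac{\chi''}{2r}v^2\Big\}dx .
\]
As $\chi$ is concave and $\chi(0)=0$, we have
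$\chi/r\ge\chi'=\frac13\rho^{-4/3}$. Also $-\chi''/(2r)\ge\frac29\rho^{-10/3}$.
Hence
\begin{equation}\label{pos}
-\int(wMw+\Delta v\,Mv)\,dx\ge\frac16\int\rho^{-4/3}|V|^2dx .
\end{equation}
By density this holds for our solution.

\emph{Step 3: The error terms.} We have $q\lesssim\rho^{-1}$ and
$|\nab q|\lesssim\rho^{-2}$. Thus $|Mv|\lesssim|V|$ and
$|Mf|\lesssim|f|+|\nab f|$, and
\[
[D,M]v=\big(u\cdot\nab(qx)-q\,x\cdot\nab u\big)\cdot\nab v+(u\cdot\nab q)\,v
\]
is bounded by $C(|u|+|\nab u|)|V|$. Using $\dv u=0$ again,
\[
\frac d{dt}\int wMv\,dx=\int(wMw+\Delta v\,Mv)\,dx
+\int\big(gMv+wMf+w[D,M]v\big)dx .
\]
The last integrand is $O(|V|R)$, and $|\int wMv\,dx|\lesssim\|V\|_2^2$.
Integrating in time and using \eqref{pos} and Step 1, we obtain \eqref{B}.
\end{proof}

\section{Energy estimates}\label{S4}

Proposition \ref{main} is the combination of \eqref{NL}, \eqref{ubar} and
\eqref{Ubar} below. Throughout this section $z\in\cB$ and $\|z\|\le\ep_1$, with
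$\ep_1$ small.

\subsection{The bound on the nonlinear terms}
We claim that
\begin{equation}\label{NL}
\|G\|_{L^2\cH}+\|F\|_{L^{4/3}\cH_{1/3}}\lesssim\|z\|^2 .
\end{equation}
Let $b$ stand for functions analytic near $0$. By \eqref{GF}, the components of
$G$ are sums of terms of the forms $b(\phi)\phi\nab u$, $uu$ and $b(\phi)UU$.
Those of $F$ are sums of terms $b(\phi)\phi UU$. Lemma \ref{trace} gives
\[
j^{-1}[\phi]_j\lesssim j^{-1/2}\|z\|,\qquad j^{-1}[u]_j\lesssim\|\nab u\|_\cH .
\]
Hence Lemma \ref{prod} applies, and
\begin{align}
[G]_j&\lesssim\|z\|\,[\nab u]_j+\|\nab u\|_\cH[u]_j+j^{-1}[U]_j^2,\notag\\
[F]_j&\lesssim\|z\|\,j^{-3/2}[U]_j^2 .\label{Fj}
\end{align}
Taking $\ell^2$ norms, we find
\[
\|G\|_\cH\lesssim\|z\|\big(\|\nab u\|_\cH+\|U\|_{\cH_{-2/3}}\big),\qquad
\|F\|_{\cH_{1/3}}\lesssim\|z\|\,\|U\|_{\cH_{-1/3}}\|U\|_{\cH_{-2/3}} .
\]
Now \eqref{NL} follows from \eqref{L4} and H\"older's inequality in time. In
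particular Lemma \ref{comm} applies.

\subsection{The bound on $\bar u$}
By \eqref{enS} and Lemma \ref{comm}(i),
\[
\|\tilde W\bar u\|_{L^\infty L^2}+\|\nab\tilde W\bar u\|_{L^2L^2}
\lesssim\|u_0\|_\cH+\|G\|_{L^2\cH}+\sum_{W''}\|W''\nab\bar u\|_{L^2L^2},
\]
where $W''$ runs over the proper subwords of $W$. Induction on the number of
letters gives
\begin{equation}\label{ubar}
\|\bar u\|_X\lesssim\ep_0+\|G\|_{L^2\cH}.
\end{equation}

\subsection{The bound on $\bar U$}
Apply Lemma \ref{mor} to the pair $(v,w)$ of Lemma \ref{comm}(ii). A proper
subword of $W$ stays admissible when one derivative is added to it. Therefore
\[
R\lesssim\sum_{W'}|W'F|+\sum_{W',W''}\big(|W'u|+|W'\nab u|\big)\,|W''\bar U|,
\]
where all the words are admissible and each pair $(W',W'')$ satisfies the
hypothesis of Lemma \ref{prod}. Since $j\le\rho\le j+1$ on $\cA_j$,
\eqref{prod1} gives
\[
\|\rho^{1/3}R\|_{L^2(\cA_j)}\lesssim
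j^{1/3}[F]_j+\big([u]_j+[\nab u]_j\big)\,j^{-2/3}[\bar U]_j .
\]
Taking the $\ell^2$ norm and using Lemma \ref{trace} for $[u]_j$, we get
\[
\|\rho^{1/3}R\|_2\lesssim\|F\|_{\cH_{1/3}}
+\Big(\|u\|_\cH^{1/2}\|\nab u\|_\cH^{1/2}+\|\nab u\|_\cH\Big)\|\bar U\|_{\cH_{-2/3}} .
\]
The two terms in parentheses are bounded by $\|u\|_X$ in $L^4_t$ and in $L^2_t$
respectively. The last factor is bounded by $\|\bar U\|_Y$ in both $L^2_t$ and
$L^4_t$, by \eqref{L4}. So both products lie in $L^{4/3}_t$. Summing over $W$,
we obtain on every interval $[0,T]$
\[
\|\bar U\|_Y\lesssim\ep_0+\|F\|_{L^{4/3}\cH_{1/3}}+\|u\|_X\|\bar U\|_Y .
\]
The left side is finite on $[0,T]$ by Lemma \ref{comm}(ii), so the last term
can be absorbed. Letting $T\to\infty$ gives
\begin{equation}\label{Ubar}
\|\bar U\|_Y\lesssim\ep_0+\|F\|_{L^{4/3}\cH_{1/3}} .
\end{equation}
Finally, $W\bar\phi(t)\in\dot H^1$ because $W\bar\phi(t)-W\phi_0\in H^1$. Thus
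$\bar z\in\cB$, and Proposition \ref{main} is proved. \qed

\section{Proof of the main theorem}\label{S5}

\emph{Step 1: Differences.} Let $z_1,z_2$ be two triples on a time interval.
Let $\bar z_i$ solve the equations in \eqref{iter} formed from $z_i$, and
suppose that all four triples agree at the initial time. Assume that their
components $u$ and $U$ are bounded by $K$ in $L^\infty H^3$, hence by $CK$ in
$L^\infty W^{1,\infty}$. Assume also that $|\phi_1|,|\phi_2|\le\eta$, where
$\eta$ is a small constant depending only on $\nu_1,\nu_4,\nu_5$. Write
$\delta$ for the difference between the indices $1$ and $2$, put
\[
E=\|\delta u\|_2^2+\|\delta\phi\|_{H^1}^2+\|\delta\psi\|_2^2,
\]
and define $\bar E$ likewise. In our applications these quantities are finite,
since $\p_t\phi\in L^\infty L^2$ for each triple. By \eqref{GF},
\[
\|\delta G\|_2\le C\eta\|\nab\delta u\|_2+C_KE^{1/2},\qquad
\|\delta F\|_2\le C_KE^{1/2}.
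\]
The pair $(\delta\bar\phi,\delta\bar\psi)$ solves \eqref{wave} with velocity
$u_1$ and sources
\[
f=-\delta u\cdot\nab\bar\phi_2,\qquad g=\delta F-\delta u\cdot\nab\bar\psi_2 ,
\]
which satisfy $\|f\|_{H^1}+\|g\|_2\le C_K(E^{1/2}+\|\nab\delta u\|_2)$. Add
\eqref{enS}, the identity in \eqref{enW}, and the identity
$\frac12\frac d{dt}\|v\|_2^2=\int v(w+f)\,dx$. For small $\eta$, Young's
inequality gives
\begin{equation}\label{diff}
\tfrac d{dt}\bar E+c\|\nab\delta\bar u\|_2^2
\le\tfrac c2\|\nab\delta u\|_2^2+C_K(E+\bar E).
\end{equation}

\emph{Step 2: Existence.} Let $z^0=0$ and $z^{n+1}=\cT z^n$. If $\ep_0$ is
small, Proposition \ref{main} gives $\|z^n\|\le2C_0\ep_0$ for all $n$. In
particular $|\phi^n|\lesssim\|\nab\phi^n\|_{H^1}\lesssim\ep_0$, so we may assume
$|\phi^n|\le\eta/2$. Thus Step 1 applies with $z_1=z^{n+1}$ and $z_2=z^n$, for
$n\ge1$. Multiplying \eqref{diff} by $e^{-\lambda t}$, with $\lambda=3C_K$, and
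integrating, we find
\[
e^{-\lambda T}\bar E(T)
+\int_0^Te^{-\lambda t}\big(2C_K\bar E+c\|\nab\delta\bar u\|_2^2\big)dt
\le\frac12\int_0^Te^{-\lambda t}\big(2C_KE+c\|\nab\delta u\|_2^2\big)dt .
\]
Hence $z^n-z^1$ converges in $C([0,T];L^2\times H^1\times L^2)$ for every $T$.
By weak compactness, the limit $z$ of $z^n$ lies in $\cB$ and
\begin{equation}\label{zb}
\|u\|_X+\|U\|_Y\lesssim\ep_0 .
\end{equation}
By interpolation, $(u^n,U^n)$ converges in $C([0,T];H^{59})$. So $z$ is a
classical solution of \eqref{sys}, and $(u,d(\phi))$ solves \eqref{EL}.

\emph{Step 3: Uniqueness.} Suppose that another solution, with
$u,\nab_{t,x}d\in L^\infty H^3$, agrees with ours up to a time $t_0\ge0$. Its
$\p_td$ is bounded, so it satisfies $d\cdot d_*>0$ and $|\phi|\le\eta$ for a
short time after $t_0$. On that interval \eqref{diff} holds with
$\bar z_i=z_i$, and Gronwall's inequality gives $E=0$. By continuity the two
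solutions agree on all of $[0,T]$.

\emph{Step 4: Time derivatives.} Now add $\p_t$ to the list of fields, with
order $6$. Let $\cW_m$ be the set of admissible words containing $\p_t$ at most
$m$ times. Lemmas \ref{prod} and \ref{trace}, and hence \eqref{NL} and
\eqref{Fj}, hold with the same proofs when the norms are defined by $\cW_m$. We
show by induction on $m\le6$ that \eqref{zb} holds for these norms, and that
$W\phi\in L^\infty\dot H^1$ for $W\in\cW_m$. The case $m=0$ is Step 2.

Assume the claim for $m$, and let all norms refer to $\cW_m$. Since
$\p_tW=W^+\p_t$, it suffices to estimate $W\p_tu$, $W\p_t\nab u$ and $W\p_tU$
for $W\in\cW_m$ of order at most $54$. The equations give
\[
\p_t\nab\phi=\nab(\psi-u\cdot\nab\phi),\qquad
\p_t\psi=\p_i(\p_i\phi-u_i\psi)+F .
\]
By Lemma \ref{prod} and \eqref{Fj},
\[
\|W\p_tU\|_{L^2(\cA_j)}\lesssim[U]_j+[u\otimes U]_j+[F]_j\lesssim[U]_j,
\]
which controls both parts of the $Y$ norm. Also
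$W\p_t\phi=W(\psi-u\cdot\nab\phi)\in L^\infty H^1$.

For the velocity, put
\[
\tau=\Sigma_*\nab u+G=\Sigma(d)\nab u-u\otimes u-\nab d\odot\nab d .
\]
Then $\p_t\tilde Wu=\bP\dv\tilde W\tau$ by \eqref{cov} below, with
$\tilde W$ acting on tensors as explained there. Hence
\[
\|\nab\p_t\tilde Wu\|_{L^2L^2}\lesssim\|\tau\|_{L^2\cH}\lesssim\ep_0
\]
by \eqref{NL}. In the Leibniz expansion of $\nab\tilde W\tau$, the total order
of the words in each term is at most $56$, even if we count the gradient in
$\nab u$ as a letter. So Lemma \ref{prod} gives
\[
\|\p_t\tilde Wu\|_2\lesssim\|\nab\tilde W\tau\|_2
\lesssim\|u\|_\cH+\|U\|_\cH\lesssim\ep_0 .
\]
This completes the induction.

Finally, $\nab d=d'(\phi)\nab\phi$ and $\p_td=d'(\phi)(\psi-u\cdot\nab\phi)$.
Lemma \ref{prod} for $\cW_6$ yields
$\|\nab_{t,x}d\|_{L^\infty\cH}\lesssim\ep_0$. Each operator $\p^\alpha Z^a$
with $|a|\le6$ and $|\alpha|\le N(a)$ is a combination of words in $\cW_6$.
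This proves \eqref{bounds} for almost every $t$, and hence for every $t$ by
weak continuity. Theorem \ref{thm} is proved. \qed

\appendix
\section{Deriving the reduced and the commuted systems}

\subsection{Deriving (\ref{sys}) from (\ref{EL})}\label{A1}
Since $\dv(\nu_4A)=\frac{\nu_4}2\Delta u$ and $u\cdot\nab u=\dv(u\otimes u)$,
the first equation of \eqref{sys} is the Leray projection of the momentum
equation. Next, let $|d|=1$ and $d\cdot d_*>0$, and put
\[
\mathcal E=D^2d-\Delta d-(|\nab d|^2-|Dd|^2)\,d .
\]
The last two equations of \eqref{sys} say that $\Pi\mathcal E=0$, that is,
$\mathcal E$ is parallel to $d_*$. Differentiating $|d|^2=1$ twice gives
$\mathcal E\cdot d=0$. So $\Pi\mathcal E=0$ if and only if $\mathcal E=0$. The
data correspond because $|d_0-d_*|\lesssim\|\nab d_0\|_{H^1}\lesssim\ep_0$ and
$d_1$ is tangent to $\bS^2$ at $d_0$.

It remains to check that $W\phi_0\in\dot H^1$. If $W$ contains a derivative,
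then $W\phi_0\in H^1$ by \eqref{data2}. Otherwise $\nab W\phi_0\in L^2$, so
$W\phi_0-k\in L^6$ for some constant $k$. Since $\phi_0\in L^6$ and $W$
commutes with dilations, $(W\phi_0)(L\,\cdot)=W(\phi_0(L\,\cdot))$ tends to $0$
as a distribution when $L\to\infty$. Hence $k=0$.

\subsection{Deriving the commuted systems}\label{A2}
We prove Lemma \ref{comm} by difference quotients. Each letter $Z$ generates a
group of translations, rotations or space-time dilations. Let $f^\theta$ be the
pull-back of $f$ by this group. Under a rotation $Q_\theta$ the spatial indices
of velocities and stresses are rotated back, as in
$u^\theta(t,x)=Q_\theta^{-1}u(t,Q_\theta x)$. The generator $\tilde Z$ is $Z$
plus a constant matrix, and it equals $\tilde\Om_i$ on velocities when
$Z=\Om_i$.

The pull-backs are strongly continuous on $L^p_\loc([0,\infty);H^s)$ for
$p<\infty$. So if $f$ and $\tilde Zf$ lie in this space, then
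\[
\frac{f^\theta-f}\theta=\frac1\theta\int_0^\theta(\tilde Zf)^{\theta'}d\theta'
\longrightarrow\tilde Zf
\]
in it as $\theta\to0$. The same holds for initial data in $H^s$ or $\dot H^1$.

\emph{Proof of} (i). If $\p_ty=\bP\dv\tau$, then
$\p_ty^\theta=\bP\dv\tau^\theta$. Consequently
\begin{equation}\label{cov}
\p_t\tilde Zy=\bP\dv\tilde Z\tau\qquad\text{whenever }\tau,\tilde Z\tau\in L^2L^2,
\end{equation}
and this is also clear for $Z=\p_t$. Now let $y$ be a finite energy solution of
\eqref{stokes}, with $\tilde Zy(0)\in L^2$ and $\tilde ZG\in L^2L^2$. We have
$(\Sigma_*\nab y)^\theta=\Sigma_\theta\nab y^\theta$, where $\Sigma_\theta$ is
$\Sigma_*$, $\Sigma(Q_\theta^{-1}d_*)$ or $e^{-\theta}\Sigma_*$ in the three
cases. So $(y^\theta-y)/\theta$ solves \eqref{stokes} with source
\[
\frac{G^\theta-G}\theta+\frac{\Sigma_\theta-\Sigma_*}\theta\nab y^\theta .
\]
By \eqref{enS} we can let $\theta\to0$. Thus $\tilde Zy$ is the finite energy
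solution with data $\tilde Zy(0)$ and source $\tilde ZG+\Sigma'\nab y$, where
$\Sigma'=\p_\theta\Sigma_\theta|_{\theta=0}$ is constant. Induction on the
number of letters gives (i).

\emph{Proof of} (ii). First consider words made of $k$ fields and no
derivatives. We prove (ii) for them by induction on $k$, together with the
statement that $(v,w)$ is of class $60-6k$. The case $k=0$ is the linear theory
recalled in Section \ref{S2}.

Let $(v,w,f,g)$ belong to such a word with $k\le5$, let $Z$ be a field, and put
$s=54-6k$. Set $\kappa=1$ if $Z=S$ and $\kappa=0$ otherwise. Then
$(v^\theta,e^{\kappa\theta}w^\theta)$ solves \eqref{wave} with velocity
$u^\theta$ and sources $(e^{\kappa\theta}f^\theta,e^{2\kappa\theta}g^\theta)$.
So its difference quotient solves \eqref{wave} with velocity $u$ and sources
\[
\frac{e^{\kappa\theta}f^\theta-f}\theta-\frac{u^\theta-u}\theta\cdot\nab v^\theta,
\qquad
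\frac{e^{2\kappa\theta}g^\theta-g}\theta
-\frac{u^\theta-u}\theta\cdot e^{\kappa\theta}\nab w^\theta .
\]
These converge in $L^1_\loc(H^{s+1}\times H^s)$ to
\[
(Z+\kappa)f-\tilde Zu\cdot\nab v,\qquad (Z+2\kappa)g-\tilde Zu\cdot\nab w,
\]
which have the form stated in (ii). To see the convergence, note that $H^s$ and
$H^{s+1}$ are algebras, since $s\ge24$. For words $W'$ of at most $k+1$ fields,
$W'u\in L^2_\loc H^{s+1}$ and $W'F\in L^1_\loc H^s$. At most $k$ fields fall on
$\bar U$, and the resulting factors lie in $L^\infty_\loc H^{s+6}$ by the
induction hypothesis. The data converge as well. By continuous dependence,
$(Zv,(Z+\kappa)w)$ is a solution of class $s$ with these sources.

Finally, a solution of class $60-6k$ may be differentiated up to $60-6k$ times
in $x$. Each $\p_i$ replaces $(f,g)$ by
$(\p_if-\p_iu\cdot\nab v,\ \p_ig-\p_iu\cdot\nab w)$, which again has the stated
form. This proves Lemma \ref{comm}. \qed

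\end{document}
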